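\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath,cite}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{{\R^{n}}}
\newcommand{\sn}{{S^{n-1}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\providecommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Sharp Fractional Minkowski Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Among convex bodies in $\rn$ of given perimeter, the total fractional $s$-mean curvature is shown to be minimal precisely for balls, for all $n\ge2$ and $0<s<1$. This determines the optimal constant in an inequality of Cabr\'e, Cozzi \& Csat\'o and contains Minkowski's inequality for total mean curvature as a limiting case. The sharp fractional Willmore inequality for convex bodies is deduced. The proof rests on a non-local inequality of Heintze-Karcher type, which is obtained chord by chord.
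\end{abstract}

\bigskip

For a convex body $K\subset\rn$, where $n\ge 2$, and for $0<s<1$, the fractional $s$-mean curvature of $K$ at $x\in\partial K$ is the principal value integral
$$H_s(K,x)=\lim_{\delta\to0^+}\int_{\abs{x-y}>\delta}\frac{\one_{K^c}(y)-\one_K(y)}{\abs{x-y}^{n+s}}\,dy .$$
It describes the first variation of the fractional perimeter
$$P_s(K)=\int_K\int_{K^c}\frac{dx\,dy}{\abs{x-y}^{n+s}}$$
and is the basic curvature quantity in the theory of non-local minimal surfaces of Caffarelli, Roquejoffre \& Savin \cite{CRS}. We are concerned with the total fractional $s$-mean curvature
$$M_s(K)=\int_{\partial K}H_s(K,x)\,dx,$$
where integration is with respect to $(n-1)$-dimensional Hausdorff measure.

Write $P(K)$ for the perimeter of $K$ and $B$ for the Euclidean unit ball. If $\partial K$ is smooth, let $H$ be the arithmetic mean of its principal curvatures. Minkowski's inequality, a special case of the Aleksandrov-Fenchel inequalities (cf.~\cite{Schneider}), says that
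\begin{equation}\label{classical}
\int_{\partial K}H(x)\,dx\ge P(B)^{\frac1{n-1}}\,P(K)^{\frac{n-2}{n-1}},
\end{equation}
and balls give equality. A fractional counterpart was found by Cabr\'e, Cozzi \& Csat\'o \cite{CCC} in their work on the fractional Michael-Simon inequality. From a pointwise lower bound for $H_s$, they obtained a constant $c_{n,s}>0$ such that
\begin{equation}\label{ccc}
M_s(K)\ge c_{n,s}\,P(K)^{\frac{n-1-s}{n-1}}
\end{equation}
for all convex bodies $K$. See Csat\'o \& Roy \cite{CsatoRoy} for related Hardy-Sobolev inequalities and Julin \& Palatucci \cite{JulinPalatucci} for a counterexample to the fractional Michael-Simon inequality without convexity. To the best of our knowledge, the optimal constant in \eqref{ccc} and the extremal bodies have not been determined for any $n\ge3$ and any $s$.

In Section \ref{mink}, we solve this problem. We show that for every convex body $K\subset\rn$ and $0<s<1$,
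\begin{equation}\label{main}
M_s(K)\ge \beta_{n,s}\,P(B)^{\frac s{n-1}}\,P(K)^{\frac{n-1-s}{n-1}},
\end{equation}
with equality if and only if $K$ is a ball. Here
\begin{equation}\label{beta}
\beta_{n,s}=\frac{2^{1-s}\,\pi^{\frac{n-1}2}\,\Gamma(\frac{1-s}2)}{s\,\Gamma(\frac{n-s}2)}
\end{equation}
is the fractional $s$-mean curvature of $B$. No regularity of $\partial K$ is assumed. For smooth bodies, $H_s/\beta_{n,s}\to H$ as $s\to1^-$ (cf.~\cite{AbatangeloValdinoci}), so \eqref{classical} is a limiting case of \eqref{main}. We prove that balls remain the only minimizers if $r^{-n-s}$ is replaced by a kernel $k(r)$ for which $r^nk(r)$ is non-increasing.

The closest sharp result in general dimensions comes from the Brunn-Minkowski inequality for fractional perimeters, recently established by Liu, Lu \& Sun \cite{LiuLuSun}. Together with the variational formula of Lutwak, Xi, Yang \& Zhang \cite{LXYZ}, it yields
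\begin{equation}\label{bm}
M_s(K)\ge (n-s)\,P_s(B)^{\frac1{n-s}}\,P_s(K)^{\frac{n-1-s}{n-s}}.
\end{equation}
The right side of \eqref{bm} tends to zero when $K$ collapses to an $(n-1)$-dimensional disk. Hence \eqref{bm} does not give \eqref{ccc} with any positive constant. Conversely, \eqref{main} implies \eqref{bm} whenever balls maximize $P_s$ for given perimeter, and this was proved for $n=2$ in \cite{LinEtAl} and for $n=3$ in \cite{Balls}.

Integrals of powers of $H_s$ were proposed as fractional Willmore energies by Blatt, Giacomin, Scheuer \& Schikorra \cite{BGSS}. D\"ohrer \& Dohmen \cite{DoehrerDohmen} showed that disks minimize these energies among planar convex sets, by means of a Fenchel theorem for closed curves. Accordingly, we claim no priority for the planar case of \eqref{main}. In Section \ref{will}, we obtain the minimality of balls among convex bodies in all dimensions and, in particular, the scale invariant inequality
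$$\int_{\partial K}\Big(\frac{H_s(K,x)}{\beta_{n,s}}\Big)^{\frac{n-1}s}dx\ge P(B).$$

Our use of chords is related to the idea of Ludwig \cite{Ludwig} to decompose a fractional perimeter into contributions of lines by the Blaschke-Petkantschin Formula, to estimate on a single line, and to integrate. We estimate the derivative of $M_s$ along the inverse mean curvature flow. This flow was used by Guan \& Li \cite{GuanLi} to prove \eqref{classical}, where monotonicity follows from an inequality between the principal curvatures at one point. In the fractional case, monotonicity amounts to
\begin{equation}\label{hkintro}
\int_{\partial K}\int_{\partial K}\frac{\abs{\nu(x)-\nu(y)}^2}{H(x)\,\abs{x-y}^{n+s}}\,dx\,dy\ge s\,M_s(K),
\end{equation}
where $\nu$ is the outer unit normal. In Section \ref{hk}, we derive \eqref{hkintro} from an elementary inequality, proved in Section \ref{single}, for the length of a chord and the normals at its endpoints.

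Pointwise inequalities for chords were used for isoperimetric problems by Banchoff \& Pohl \cite{BanchoffPohl} and by Kloeckner \& Kuperberg \cite{KK}. Our integration by parts over the chords through a point is a variant of Pleijel's identity (cf.~\cite{Ambartzumian}), and the field of reflected normals in Lemma~\ref{curv} occurs in H\'elein's calibration proof of the isoperimetric inequality \cite{Helein}.

\section{Preliminaries}\label{tools}

Convex bodies are compact convex sets with interior points, and their convergence refers to the Hausdorff metric. Perimeter is continuous and strictly increasing on convex bodies. A boundary point is regular if it has a unique outer unit normal, and almost all boundary points are regular. We call a convex body smooth if its boundary is of class $C^\infty$ with positive principal curvatures. Every convex body is a limit of smooth ones. These facts can be found in \cite{Schneider}.

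We say that a $C^1$ function $k:(0,\infty)\to(0,\infty)$ is an admissible kernel if
$$\omega(r)=r^nk(r)\ \text{ is non-increasing}\quad\text{and}\quad \int_\rn\min\{1,\abs v\}\,k(\abs v)\,dv<\infty .$$
Then $k$ is decreasing, $\omega$ is integrable on $(0,1)$, and
\begin{equation}\label{kernel}
r\,k'(r)\le -n\,k(r),\qquad \lim_{r\to0^+}r\,\omega(r)=0 .
\end{equation}
Throughout, $k$ is a fixed admissible kernel. We define $H_k$ and $M_k$ like $H_s$ and $M_s$, with $k(\abs{x-y})$ in place of $\abs{x-y}^{-n-s}$. The fractional case is $\omega(r)=r^{-s}$.

Let $x$ be a regular boundary point of $K$. Unless $v$ is orthogonal to $\nu(x)$, at most one of the points $x\pm v$ lies in $K$. By symmetry of the kernel and monotone convergence, the principal value exists in $[0,\infty]$ and
\begin{equation}\label{sym}
H_k(K,x)=\int_\rn\big(1-\one_K(x+v)-\one_K(x-v)\big)\,k(\abs v)\,dv .
\end{equation}
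Set $S_x=\{u\in\sn:u\cdot\nu(x)<0\}$ and let $X(x,u)$ be the length of the chord of $K$ issuing from $x$ in direction $u$. Evaluating \eqref{sym} on each line through $x$ gives, in the fractional case,
\begin{equation}\label{chord}
H_s(K,x)=\frac2s\int_{S_x}X(x,u)^{-s}\,du .
\end{equation}
For $K=B$ we have $X(x,u)=-2\,u\cdot\nu(x)$, and \eqref{beta} follows.

To distinct regular boundary points $x$ and $y$, we associate
$$r=\abs{x-y},\qquad u=\frac{y-x}r,\qquad a=-u\cdot\nu(x),\qquad b=u\cdot\nu(y)$$
and
\begin{equation}\label{eps}
\eps=1-\nu(x)\cdot\nu(y)-2ab=\tfrac12\,\abs{\nu(x)-(\nu(y)-2b\,u)}^2 .
\end{equation}
Thus $\eps$ compares $\nu(x)$ with the reflection of $\nu(y)$ in $u^\bot$, and it vanishes identically for balls. Convexity gives $a,b\in[0,1]$. Interchanging $x$ and $y$ interchanges $a$ and $b$ and leaves $r$ and $\eps$ unchanged. We have
\begin{equation}\label{rel}
\abs{\nu(x)-\nu(y)}^2=2\eps+4ab,\qquad (x-y)\cdot(\nu(x)-\nu(y))=(a+b)\,r .
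\end{equation}
The orthogonal projections of $\nu(x)$ and $\nu(y)$ to $u^\bot$ have inner product $1-ab-\eps$. Therefore
\begin{equation}\label{constraint}
\abs{1-ab-\eps}\le\sqrt{1-a^2}\,\sqrt{1-b^2}.
\end{equation}
Double integrals without a specified domain are taken over $\partial K\times\partial K$.

Now let $K$ be smooth. Comparison with inner and outer tangent balls of fixed radii and the smoothness of $\nu$ give $c,C>0$ such that
\begin{equation}\label{order}
c\,r\le a,b\le C\,r,\qquad \abs{\nu(x)-\nu(y)}\le C\,r .
\end{equation}
Since $\omega$ is integrable at $0$, the function $r^2k(r)$ is integrable over $\partial K$ in each variable, with a bound independent of the other variable. For fixed $x$, the map $y\mapsto u$ is a diffeomorphism from $\partial K\setminus\{x\}$ onto $S_x$, and
\begin{equation}\label{jac}
du=b\,r^{1-n}\,dy .
\end{equation}

We need the following special case of a theorem of Urbas \cite{Urbas} (see also Gerhardt \cite{Gerhardt}). If $K$ is a smooth convex body, then there is a smooth family of smooth convex bodies $L_t$, $t\ge0$, with $L_0=K$, whose boundaries move with outer normal velocity $1/H$, and $e^{-t}L_t$ converges to a ball as $t\to\infty$. For $n=2$ this is elementary, since the support function of $e^{-t}L_t$ solves the heat equation on the circle. We call $K_t=e^{-t}L_t$ the normalized flow of $K$. Its boundary points move with velocity
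\begin{equation}\label{velocity}
Y(x)=\frac{\nu(x)}{H(x)}-x .
\end{equation}
Both terms in \eqref{velocity} have tangential divergence $n-1$. So this motion preserves the surface measure, and $P(K_t)=P(K)$. Moreover, $K\subset e^tK_t$.

\section{An Inequality for a Single Chord}\label{single}

In the following lemma, $z$ will later be the length of a chord divided by the diameter of a comparison ball. We write $t_+=\max\{t,0\}$ and $\log_+t=(\log t)_+$.

\begin{lemma}\label{one}
Let $a,b\in(0,1]$ and $\eps\in\R$ satisfy \eqref{constraint}, and let $z>0$. If
\begin{align*}
G&=\frac{2(z-a)(z-b)}z+\eps\,\Big(\frac1z-2z+2a-b\Big),\\
N&=2(z-a)_+\,(1-ab-\eps)-2b\,(1-a^2)\log_+\frac za,
\end{align*}
then $G\ge N$.
\end{lemma}

\begin{proof}
The right side of \eqref{constraint} is at most $1-ab$. Hence $0\le\eps\le2(1-ab)$.

First, let $z\le a$, so that $N=0$. If $a\le b$, then both summands of $G$ are non-negative, because $1/z\ge1\ge b$. If $b<a$, set
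$$d=a-z,\qquad w=1+az-2z^2=(1-z^2)+zd\ge0 .$$
Using $2a-b\ge a$ and then the lower bound for $\eps$ in \eqref{constraint}, we get
\begin{align*}
z\,G&\ge 2d\,(b-z)+\eps\,w\\
&\ge(1-az)+(2d-aw)\,b-w\sqrt{1-a^2}\,\sqrt{1-b^2}.
\end{align*}
Since $w=(1-az)+2zd$, we have
$$(2d-aw)^2+w^2(1-a^2)=w^2-4adw+4d^2=(1-az)^2-4zd^3\le(1-az)^2 .$$
As $1-az\ge0$, the Cauchy-Schwarz inequality shows that $G\ge0$.

Next, let $z>a$. Then
$$G-N=2b\,\Big(a(z-a)-1+\frac az+(1-a^2)\log\frac za\Big)+\eps\,\Big(\frac1z-b\Big).$$
The inequalities $a(z-a)\ge a^2\log(z/a)$ and $\log(z/a)\ge2(1-\sqrt{a/z}\,)$ imply that
$$G-N\ge2b\,\Big(1-\sqrt{\frac az}\,\Big)^2+\eps\,\Big(\frac1z-b\Big).$$
This is non-negative if $bz\le1$. If $bz>1$, we use $\eps\le2(1-ab)$ and obtain
$$G-N\ge2b\,\Big(1-\sqrt{\frac az}\,\Big)^2+2(1-ab)\Big(\frac1z-b\Big)=2\,\Big(b\sqrt a-\frac1{\sqrt z}\Big)^2\ge0,$$
which completes the proof.
\end{proof}

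\section{Fractional Heintze-Karcher Inequalities}\label{hk}

In this section, $K\subset\rn$ is a smooth convex body. We first integrate Lemma~\ref{one} over the chords through a boundary point.

\begin{lemma}\label{point}
If $x\in\partial K$ and $\rho>0$, then
$$\int_{\partial K}\Big(\frac\rho r\,\abs{\nu(x)-\nu(y)}^2+\frac r\rho\,(1-\eps)-2(a+b)+(2a-b)\,\eps\Big)\,r\,k(r)\,dy\ge0 .$$
\end{lemma}

\begin{proof}
Set $z=r/(2\rho)$. By \eqref{rel}, the expression in parentheses is the quantity $G$ from Lemma~\ref{one}. By \eqref{order}, both $G$ and $N$ are $O(r)$ and hence integrable with respect to $r\,k(r)\,dy$. In view of Lemma~\ref{one} and \eqref{jac}, it suffices to prove that
\begin{equation}\label{null}
\int_{\partial K}N\,r\,k(r)\,dy=\int_{S_x}N\,\frac{\omega(r)}b\,du\ge0 .
\end{equation}

We regard $a$, $r$ and $z$ as functions of $u\in S_x$ and use the gradient, divergence and Laplacian of $\sn$. We have
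$$\nabla a=-(\nu(x)+a\,u),\qquad\abs{\nabla a}^2=1-a^2,\qquad\Delta a=-(n-1)\,a .$$
The derivatives of $y=x+r(u)\,u$ are orthogonal to $\nu(y)$. This means that $b\,\nabla r=-r\,(\nu(y)-b\,u)$, and therefore
$$\nabla z\cdot\nabla a=\frac zb\,(1-ab-\eps).$$
For $z,a>0$, define
$$\psi(z,a)=\int_a^{\max\{z,a\}}(\tau-a)\,\omega(2\rho\tau)\,\frac{d\tau}\tau .$$
This function is non-negative and of class $C^1$. Since $\omega$ is non-increasing,
\begin{align*}
\frac{\partial\psi}{\partial z}&=\frac{(z-a)_+}z\,\omega(2\rho z),\\
\frac{\partial\psi}{\partial a}&=-\int_a^{\max\{z,a\}}\omega(2\rho\tau)\,\frac{d\tau}\tau\le-\omega(2\rho z)\log_+\frac za .
\end{align*}
Consequently,
$$\dv(\psi\,\nabla a)=\frac{\partial\psi}{\partial z}\,\nabla z\cdot\nabla a+(1-a^2)\,\frac{\partial\psi}{\partial a}-(n-1)\,a\,\psi\le N\,\frac{\omega(r)}{2b}.$$
We integrate this inequality over the cap $\{a>\delta\}$. On the boundary of the cap, $z=O(\delta)$ by \eqref{order}, while $\psi\le\int_0^z\omega(2\rho\tau)\,d\tau$. So the boundary term in the Divergence Theorem tends to $0$ as $\delta\to0^+$, and \eqref{null} follows.
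\end{proof}

We will choose $\rho=1/H(x)$. The next lemma removes the mean curvature from the second term in Lemma~\ref{point}. For any convex body $K$, smooth or not, set
$$D_k(K)=\iint(a+b)\,\eps\,r\,k(r)\,dx\,dy\in[0,\infty].$$
For smooth bodies, $D_k(K)$ is finite by \eqref{order}.

\begin{lemma}\label{curv}
We have
$$\iint H(x)\,(1-\eps)\,r^2k(r)\,dx\,dy\le\iint(a+b)\,r\,k(r)\,dx\,dy-\frac n{2(n-1)}\,D_k(K).$$
\end{lemma}

\begin{proof}
Fix $y\in\partial K$ and consider the vector field
$$V(x)=\abs{x-y}^2\,\nu(y)-2\big((x-y)\cdot\nu(y)\big)(x-y)=r^2\,(\nu(y)-2b\,u).$$
The symmetric part of its differential is $2rb$ times the identity. Let $\dv_T$ and $\nabla_T$ denote tangential divergence and gradient on $\partial K$ with respect to $x$. Since $\nabla_Tr=-u-a\,\nu(x)$, we obtain from \eqref{eps} that
$$\dv_TV=2(n-1)\,r\,b,\quad V\cdot\nu(x)=r^2(1-\eps),\quad V\cdot\nabla_Tr=r^2(b-a+a\eps).$$
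As $a\eps\ge0$, the first part of \eqref{kernel} gives
\begin{equation}\label{div}
\dv_T\big(k(r)\,V\big)\le\big(2(n-1)\,b-n\,a\,\eps\big)\,r\,k(r)+(b-a)\,r^2k'(r).
\end{equation}

For small $\delta>0$, the Divergence Theorem on $\{x\in\partial K:r>\delta\}$ yields
$$\int_{\{r>\delta\}}\dv_T\big(k(r)\,V\big)\,dx=(n-1)\int_{\{r>\delta\}}H(x)\,(1-\eps)\,r^2k(r)\,dx+O(\delta\,\omega(\delta)),$$
uniformly in $y$. Indeed, the boundary $\{r=\delta\}$ has $(n-2)$-dimensional measure $O(\delta^{n-2})$, and by \eqref{eps} and \eqref{order} the tangential part of $V$ has length at most $r^2\sqrt{2\eps}=O(r^3)$.

Now insert \eqref{div} and integrate with respect to $y$. The set of pairs with $r>\delta$ is symmetric in $x$ and $y$. Hence the last term in \eqref{div} integrates to zero, and in the remaining terms both $a$ and $b$ may be replaced by $(a+b)/2$. Letting $\delta\to0^+$ and using the second part of \eqref{kernel}, we obtain the assertion.
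\end{proof}

\begin{theorem}\label{heintze}
If $K\subset\rn$ is a smooth convex body, then
\begin{align*}
\iint&\frac{\abs{\nu(x)-\nu(y)}^2}{H(x)}\,k(r)\,dx\,dy\\
&\ge\iint(x-y)\cdot(\nu(x)-\nu(y))\,k(r)\,dx\,dy+\frac{D_k(K)}{2(n-1)}.
\end{align*}
\end{theorem}

\begin{proof}
Denote the integral on the left side by $Q$ and the integral on the right side by $A$. By \eqref{rel}, we have $A=\iint(a+b)\,r\,k(r)\,dx\,dy$, and by symmetry,
$$\iint(2a-b)\,\eps\,r\,k(r)\,dx\,dy=\tfrac12\,D_k(K).$$
Apply Lemma~\ref{point} with $\rho=1/H(x)$ and integrate with respect to $x$. Together with Lemma~\ref{curv}, this gives
$$0\le Q+\Big(A-\frac n{2(n-1)}\,D_k(K)\Big)-2A+\frac12\,D_k(K)=Q-A-\frac{D_k(K)}{2(n-1)},$$
as claimed.
\end{proof}

In the fractional case, \eqref{chord}, \eqref{jac} and symmetry show that $A=s\,M_s(K)$. So Theorem~\ref{heintze} contains \eqref{hkintro}. For the constant kernel, which is not admissible, $Q\ge A$ would read $\int_{\partial K}H^{-1}\,dx\ge n\,\abs K$, where $\abs K$ is the volume of $K$. This is the classical Heintze-Karcher inequality (cf.~Ros \cite{Ros}).

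\section{Curvature Integrals of General Convex Bodies}\label{general}

The next two lemmas allow us to remove the smoothness assumption, also from the equality case.

\begin{lemma}\label{cont}
For every convex body $K\subset\rn$,
\begin{equation}\label{covario}
M_k(K)=\int_\rn\big(P(K)-P(K\cap(K+v))\big)\,k(\abs v)\,dv .
\end{equation}
The functional $M_k$ is finite and continuous on convex bodies.
\end{lemma}

\begin{proof}
If $v$ does not lie in the null set $\partial(K-K)$, then $K\cap(K+v)$ is empty or a convex body. Its boundary is the union of $\partial K\cap(K+v)$ and $K\cap(\partial K+v)$. By Fubini's Theorem, $\partial K\cap(\partial K+v)$ has surface measure zero for almost every $v$. Thus
$$P(K\cap(K+v))=\int_{\partial K}\big(\one_K(x-v)+\one_K(x+v)\big)\,dx$$
for almost every $v$. Integrating \eqref{sym} over $\partial K$ gives \eqref{covario}.

Let $K_i\to K$. After a translation, we may assume that $K$ and all $K_i$ contain a ball $cB$ with $c>0$. For $\abs v\le c$, convexity implies that $(1-\abs v/c)\,K_i\subset K_i\cap(K_i+v)$. Hence
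$$0\le P(K_i)-P(K_i\cap(K_i+v))\le P(K_i)\,\min\{1,(n-1)\,\abs v/c\}$$
for almost all $v$, and the same holds for $K$. In particular, $M_k(K)$ is finite. If $v$ is an interior point of $K-K$, then $K_i\cap(K_i+v)\to K\cap(K+v)$ (cf.~\cite[Section~1.8]{Schneider}). If $v\notin K-K$, these sets are empty for large $i$. Dominated convergence now shows that $M_k(K_i)\to M_k(K)$.
\end{proof}

\begin{lemma}\label{rigid}
The functional $D_k$ is lower semicontinuous on convex bodies. If $D_k(K)=0$, then $K$ is a ball.
\end{lemma}

\begin{proof}
Let $K_i\to K$, with the origin in the interior of all bodies. Parameterize each boundary by the direction $v=x/\abs x\in\sn$. The surface element is then $\abs x^{n-1}(v\cdot\nu(x))^{-1}\,dv$. For almost every $v$, the corresponding boundary points of $K$ and of all $K_i$ are regular. These points converge, and so do their normals, since every accumulation point of the normals is a normal of $K$. Lower semicontinuity now follows from Fatou's Lemma.

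Suppose that $D_k(K)=0$. Then $(a+b)\,\eps=0$ for almost all pairs of regular points. If $a=b=0$, then $y$ lies in the supporting hyperplane at $x$, so that $\nu(y)=\nu(x)$ and $\eps=0$. Hence $\eps=0$ almost everywhere. By \eqref{eps}, there is a regular point $y$ such that $\nu(x)=\nu(y)-2b\,u$ for almost every $x\in\partial K$. The function
$$g(x)=\frac{(y-x)\cdot\nu(y)}{\abs{x-y}^2}$$
is smooth on $\rn\setminus\{y\}$, with gradient $-(\nu(y)-2b\,u)/r^2$. So its tangential gradient vanishes almost everywhere on the connected Lipschitz hypersurface $\partial K\setminus\{y\}$, and $g$ is constant there. The constant is not zero, as $K$ has interior points. Therefore $\partial K$ is contained in a sphere, and $K$ is a ball.
\end{proof}

\section{Fractional Minkowski Inequalities}\label{mink}

For a convex body $K$, let $B_K$ be a ball with $P(B_K)=P(K)$. The variation of non-local mean curvature used in the next proof is well known (cf.~\cite{FFMMM}). We include the short computation.

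\begin{lemma}\label{flow}
If $K_t$ is the normalized flow of a smooth convex body $K$, then
$$M_k(K)-M_k(B_K)\ge\frac1{2(n-1)}\int_0^\infty D_k(K_t)\,dt .$$
\end{lemma}

\begin{proof}
For $\delta>0$, set $k_\delta(r)=k(\sqrt{r^2+\delta^2}\,)$. The function $k_\delta(\abs{\,\cdot\,})$ is integrable and of class $C^1$ on $\rn$, and
$$H_{k_\delta}(K_t,x)=\int_\rn k_\delta(\abs v)\,dv-2\int_{K_t}k_\delta(\abs{x-y})\,dy .$$
By the Divergence Theorem, the gradient of the last integral with respect to $x$ is $-\int_{\partial K_t}k_\delta(r)\,\nu(y)\,dy$. Hence, if $x\in\partial K_t$ moves with the velocity $Y$ from \eqref{velocity}, then
$$\frac d{dt}\,H_{k_\delta}(K_t,x)=2\int_{\partial K_t}(Y(x)-Y(y))\cdot\nu(y)\,k_\delta(r)\,dy .$$
The motion preserves the surface measure. Integrating and using the symmetry in $x$ and $y$ twice, we get
\begin{align*}
\frac d{dt}\,M_{k_\delta}(K_t)&=-\iint(Y(x)-Y(y))\cdot(\nu(x)-\nu(y))\,k_\delta(r)\,dx\,dy\\
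&=-\iint\Big(\frac{\abs{\nu(x)-\nu(y)}^2}{H(x)}-(x-y)\cdot(\nu(x)-\nu(y))\Big)k_\delta(r)\,dx\,dy,
\end{align*}
where the integrals are over $\partial K_t\times\partial K_t$.

Integrate over $0\le t\le T$ and let $\delta\to0^+$, so that $k_\delta$ increases to $k$. On the left side, \eqref{sym} and monotone convergence apply. On the right side, the integrand is $O(r^2k(r))$ uniformly in $\delta$ and $t\in[0,T]$, and dominated convergence applies. By Theorem~\ref{heintze}, we conclude that
$$M_k(K)-M_k(K_T)\ge\frac1{2(n-1)}\int_0^TD_k(K_t)\,dt .$$
As $T\to\infty$, the bodies $K_T$ converge to a ball of perimeter $P(K)$. Thus the assertion follows from Lemma~\ref{cont}.
\end{proof}

\begin{theorem}\label{minkowski}
If $k$ is an admissible kernel and $K\subset\rn$ is a convex body, then
$$M_k(K)\ge M_k(B_K),$$
with equality if and only if $K$ is a ball. In particular, \eqref{main} holds for $0<s<1$, with equality precisely for balls.
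\end{theorem}

\begin{proof}
Choose smooth convex bodies $K_i\to K$ and let $K_{i,t}$ be their normalized flows. By Lemma~\ref{cont},
$$M_k(K_i)-M_k(B_{K_i})\to M_k(K)-M_k(B_K).$$
So Lemma~\ref{flow} gives the inequality. Clearly, balls give equality.

Suppose that there is equality for $K$. By Lemma~\ref{flow}, there are positive numbers $d_i\to0$ such that
$$\int_0^\infty D_k(K_{i,t})\,dt<d_i^2 .$$
Hence there are $t_i\in[0,d_i]$ with $D_k(K_{i,t_i})<d_i$. We claim that $K_{i,t_i}\to K$. The bodies $e^{t_i}K_{i,t_i}$ contain $K_i$, and their perimeters $e^{(n-1)t_i}P(K_i)$ converge to $P(K)$. Convex bodies that contain a fixed ball and have bounded perimeters are uniformly bounded. Every limit of a subsequence contains $K$ and has perimeter $P(K)$, so it equals $K$. The claim now follows from the Blaschke Selection Theorem. By Lemma~\ref{rigid}, we obtain that $D_k(K)=0$ and that $K$ is a ball.

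Finally, the radius of $B_K$ is $R=(P(K)/P(B))^{1/(n-1)}$, and therefore $M_s(B_K)=\beta_{n,s}\,R^{-s}P(K)$ is the right side of \eqref{main}.
\end{proof}

\section{Fractional Willmore Inequalities}\label{will}

Let $0<s<1$. Theorem~\ref{minkowski} also settles the minimization of all higher powers of the fractional mean curvature.

\begin{corollary}
If $K\subset\rn$ is a convex body and $p\ge1$, then
$$\int_{\partial K}H_s(K,x)^p\,dx\ge\beta_{n,s}^{\,p}\,P(B)^{\frac{sp}{n-1}}\,P(K)^{1-\frac{sp}{n-1}},$$
with equality if and only if $K$ is a ball. In particular, balls are the only minimizers among convex bodies of the scale invariant energy with $p=(n-1)/s$.
\end{corollary}

\begin{proof}
By Jensen's inequality and \eqref{main},
$$\frac1{P(K)}\int_{\partial K}H_s(K,x)^p\,dx\ge\Big(\frac{M_s(K)}{P(K)}\Big)^p\ge\beta_{n,s}^{\,p}\,\Big(\frac{P(B)}{P(K)}\Big)^{\frac{sp}{n-1}} .$$
The second inequality is strict unless $K$ is a ball. For balls, $H_s$ is constant, and both inequalities are equalities.
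\end{proof}

\section{Inequalities for Chord Measures}

For $0<q<1$, the chord measure $F_q(K,\cdot)$ of Lutwak, Xi, Yang \& Zhang \cite{LXYZ} is the image on $\sn$, under the map $\nu$, of the measure on $\partial K$ with density
$$\frac{2q}{P(B)}\int_{S_x}X(x,u)^{q-1}\,du .$$
The chord Minkowski problem asks for a convex body with prescribed chord measure. We obtain the optimal bound for the perimeter of a solution in terms of the total mass of the data.

\begin{corollary}
If $K\subset\rn$ is a convex body and $0<q<1$, then
$$\frac{P(K)}{P(B)}\le\Big(\frac{F_q(K,\sn)}{F_q(B,\sn)}\Big)^{\frac{n-1}{n+q-2}},$$
with equality if and only if $K$ is a ball.
\end{corollary}

\begin{proof}
By \eqref{chord}, we have $F_q(K,\sn)=q(1-q)\,M_{1-q}(K)/P(B)$. Hence the statement is Theorem~\ref{minkowski} for the fractional kernel with $s=1-q$.
\end{proof}

\end{document}
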